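# Assumption-Free Confidence Intervals for Cross-Validation at the Root-n Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a confidence interval, centred at the leave-one-out cross-validation (LOOCV) estimate, for the out-of-sample risk of a model fitted to $n$ observations. It has finite-sample coverage for every learning algorithm, every distribution and every bounded loss. Its length adapts to the unknown stability of the algorithm. The length is $O(n^{-1/2})$ for nearest-neighbour regression with any number of neighbours, and for ridge-penalised regression with dimension proportional to $n$. Beyond LOOCV, the interval uses $o(n)$ refits and $\sqrt n\log n$ further observations, which need not be labelled if the label set is finite. A second assumption-free interval uses $O(\log n)$ fits and, for sufficiently stable algorithms, is asymptotically as short as the normal interval from $n$ fresh test points. For black-box methods we prove that the further observations are necessary and that leave-one-out fits alone never suffice. We also determine the minimax error of risk estimation with a given number of fits.

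## 1. Introduction

Let $R$ be the out-of-sample risk of a model fitted to $n$ observations. A holdout set gives a confidence interval for $R$ whatever the algorithm does, but length $n^{-1/2}$ requires of order $n$ labelled points that are not used for training. Cross-validation wastes no data, but its intervals rest on assumptions about the algorithm. We show that one can have both advantages.

### Previous results

Write $\beta$ for the root-mean-square change in the loss at a fresh point when one training point is added.

*Asymptotic intervals.* The usual normal interval for cross-validation is justified when $\beta=o(n^{-1/2})$ (Bayle et al. 2020; Austern and Zhou 2020). Under this condition and smoothness assumptions, Iyengar, Lam and Wang (2024) show that the LOOCV interval covers $R$, whereas the $K$-fold and plug-in intervals also require a convergence rate faster than $n^{-1/4}$. With dimension proportional to $n$, they observe LOOCV coverage of 0.51–0.59 at nominal level 0.9, and they pose the construction of valid intervals as an open problem. Nested cross-validation (Bates, Hastie and Tibshirani 2024) improves coverage empirically. Fava (2026) goes beyond $\beta=o(n^{-1/2})$ under a locality condition. Park and Lee (2026) obtain exact asymptotics in proportional dimension for well-specified logistic regression with Gaussian-type designs.

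*Finite-sample intervals.* Stability bounds (Devroye and Wagner 1979; Bousquet and Elisseeff 2002; Avelin and Viitasaari 2022; Nguyen-Cung and Nguyen 2026) give intervals only when a stability constant is known in advance. Black-box tests cannot certify stability, or the expected risk of an algorithm, without many times $n$ observations (Kim and Barber 2023; Luo and Barber 2024).

*Assumption-free intervals.* A holdout of size $m$ gives length $m^{-1/2}$. Progressive validation (Blum, Kalai and Langford 1999) gives $n^{-1/2}$, but for the average risk of models fitted to prefixes of the sample. Kääriäinen (2005) transfers holdout bounds to the final model using unlabelled data, at the cost of adding the full disagreement between the models.

### What is new

1. **An interval around LOOCV that is valid for every algorithm and has root-$n$ length for stable ones, including the critical case $\beta\asymp n^{-1/2}$** (Theorem 1). An auxiliary sample of size $m$ contributes $(\log n)/m$ to the length, in place of $m^{-1/2}$. To my knowledge, no earlier interval combines assumption-free coverage of $R$ with root-$n$ length and $o(n)$ auxiliary observations.
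2. **Assumption-free coverage at no asymptotic cost**, even in the constant, for sufficiently stable algorithms, using $O(\log n)$ fits (Theorem 2).
3. **Necessity of the ingredients.** Black-box methods need both an auxiliary sample and refits that omit many points (Theorem 3).
4. **The minimax trade-off between accuracy and the number of fits** (Theorem 4).

These results do not contradict the impossibility theorems above. Those concern averages over training samples, whereas we certify the risk of the model actually fitted.

### Sources of the ideas

Estimating a final model's performance by a telescoping sum, with each increment evaluated on later data, is the *cram* method of Jia, Imai and Li (2024). They observe its martingale structure and prove asymptotic normality when the distances between successive models are summable. Geometric levels come from multilevel Monte Carlo (Giles 2008), and appear as a proof device in Bousquet, Klochkov and Zhivotovskiy (2020). Earlier fits serve as control variates in Mhammedi, Grünwald and Guedj (2019). Averaging exponential bounds over permutations is due to Hoeffding (1963).

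Two steps are specific to this paper. We write LOOCV's error exactly as an average of multiscale martingales whose size can be measured. We then choose the increments so that a spectral argument sums all scales without a logarithmic loss.

## 2. Setting and results

Let $Z_1,Z_2,\dots$ be i.i.d. with law $P$, let $n\ge8$, and fix $\alpha\in(0,1)$. For an index set $T$, let $f_T(z)\in[0,1]$ be the loss at $z$ of the model that the algorithm fits to $(Z_i)_{i\in T}$. Randomised algorithms are handled by conditioning on their seeds. All functions are assumed measurable. Write $[t]=\{1,\dots,t\}$, $f_t=f_{[t]}$ and $Pg=\int g\,dP$. The target and the LOOCV estimate are

$$R=Pf_n,\qquad \widehat R_{\rm loo}=\frac1n\sum_{i=1}^n f_{[n]\setminus\{i\}}(Z_i).$$

We call $Z_{n+1},\dots,Z_{n+m}$ the *audit sample*. It is *unlabelled* if $Z=(X,Y)$ and only its $X$-components are observed.

For a random function $g$, put $\|g\|^2=\mathbb E\,P(g^2)$. Define the stability $\beta$, the drift $b$ and their combination $\tau$ by

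$$\beta=\max_{n/2\le t<n}\|f_{t+1}-f_t\|,\qquad b=n\max_{n/2\le t<n}\big\|\mathbb E[f_{t+1}-f_t\mid Z_1,\dots,Z_t]\big\|,\qquad \tau^2=\beta^2+\frac{1+b^2}{n}.$$

Our intervals do not use these quantities; they enter only the bounds on length. Splitting each increment into its conditional mean and a martingale difference gives, for $n/2\le s\le t\le n$,

$$\big\|\mathbb E[f_t\mid Z_1,\dots,Z_s]-f_s\big\|\le \frac{b(t-s)}n,\qquad \|f_t-f_s\|\le\beta\sqrt{t-s}+\frac{b(t-s)}n.\tag{1}$$

Unless stated otherwise, $c$ and $C$ are positive absolute constants.

### 2.1 An interval around LOOCV

Let $J=\lfloor\log_2n\rfloor$, and put $k_j=2^{J-j}$ and $t_j=n-k_j$ for $1\le j\le J$. Thus $n/4<k_1\le n/2$ and $t_J=n-1$.

A *chain* $\omega$ is drawn independently of the data. It consists of:

- a uniform permutation $\pi$ of $[n]$, which defines the sets $T_j=\pi([t_j])$;
- for each $j\ge2$, independent uniform subsets $T_{j,1},\dots,T_{j,J}$ of $T_j$, each of size $t_{j-1}$.

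A chain defines the functions

$$u_1=f_{T_1},\qquad u_j=f_{T_j}-\frac1J\sum_{s=1}^Jf_{T_{j,s}}\quad(j\ge2),\qquad g_i=\sum_{j:\,t_j<i}\frac{u_j}{k_j}\quad(i\le n).$$

Let $\bar f=n^{-1}\sum_if_{[n]\setminus\{i\}}$ and $\psi_\lambda(x)=\min(\lambda x^2,|x|)$. Put $|g|^*(z)=|g(z)|$ for a labelled audit, and $|g|^*(x,y)=\sup_{y'}|g(x,y')|$ for an unlabelled one.

For each $a=1,\dots,m$, draw an independent chain and compute

$$S_a(\lambda)=|f_n-\bar f|^*(Z_{n+a})+\sum_{i=1}^n\Big[\psi_\lambda\big(g_i(Z_{\pi(i)})\big)+\psi_\lambda\big(|g_i|^*(Z_{n+a})\big)\Big].$$

With $\lambda_l=2^{-l}\sqrt n$ and $L_l=\log\big(3(l+1)(l+2)/\alpha\big)$, define the radius

$$r=\min_{l=0,1,\dots}\left\{\frac2m\sum_{a=1}^mS_a(\lambda_l)+L_l\Big(\frac1{\lambda_l}+\frac{4J+2}m\Big)\right\}.$$

This takes $mJ^2$ fits in addition to the full fit and LOOCV.

**Theorem 1.**

(a) *For every algorithm, every $P$ and every $m\ge1$, with a labelled or unlabelled audit,*
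$$\mathbb P\big(|\widehat R_{\rm loo}-R|\le r\big)\ge1-\alpha .$$

(b) *If the algorithm is invariant to the order of its inputs and the audit is labelled, then*
$$\mathbb E\,r\le C\Big(\tau+\frac{\log n}m\Big)\log\frac{3\,(2+\log_2(\tau\sqrt n))^2}{\alpha}.$$
*The same bound holds for an unlabelled audit with a finite label set $\mathcal Y$, provided $\beta$ and $b$ are defined using $\|g\|^2=\mathbb E\sum_{y\in\mathcal Y}g(X,y)^2$ with $X$ a fresh covariate. The constant then depends on $|\mathcal Y|$.*

Take $m=\lceil\sqrt n\log n\rceil$. The interval then costs $o(n)$ extra fits, and has length $O(n^{-1/2})$ whenever $\beta=O(n^{-1/2})$ and $b=O(1)$. This rate is optimal even for a fixed model. Used as a holdout, the same audit sample gives only $n^{-1/4+o(1)}$.

### 2.2 The exact constant with logarithmically many fits

Suppose the audit is labelled and $1\le m\le n$. Put $N=n+m$. In this subsection and Section 5, let $J$ be the largest integer with $2^Jm\le N$, and set

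$$k_j=2^{J-j}m,\quad t_j=N-k_j\quad(1\le j\le J),\qquad t_0=\lfloor n/\log n\rfloor,\quad k_0=N-t_0 .$$

Then $t_0<t_1<\dots<t_J=n$. With $d_0=f_{t_0}$ and $d_j=f_{t_j}-f_{t_{j-1}}$, define

$$\widetilde R=\sum_{j=0}^J\frac1{k_j}\sum_{i=t_j+1}^Nd_j(Z_i),\qquad \mathcal E=\sum_{j=1}^J\frac{\|d_j\|^2}{k_j}.$$

**Theorem 2.** *There is an explicit radius $\tilde r$, computed from the same $J+1$ fits, such that $\mathbb P(|\widetilde R-R|\le\tilde r)\ge1-\alpha$ for every algorithm and every $P$. For fixed $\alpha$,*

$$\mathbb E\,\tilde r=O\Big(n^{-1/2}+\sqrt{\mathcal E\log\log n}+\frac{\log\log n}m\Big).$$

*If $\sqrt n\log\log n\ll m\ll n$ and $n\mathcal E\log\log n\to0$, then*

$$\sqrt n\,\tilde r-z_{1-\alpha/2}\sqrt{\operatorname{Var}_P(f_n)}\to0\quad\text{in probability},$$

*where $z_q$ is the standard normal $q$-quantile.*

### 2.3 Lower bounds

A *black-box procedure* has access to $N=n+m$ labelled points only through *fits*. In a fit it chooses $T\subseteq[N]$ and receives $(f_T(Z_i))_{i\le N}$. It may be randomised and adaptive. Examples are the plug-in, holdout, $K$-fold, leave-one-out and nested methods, and our two methods with a labelled audit. An interval procedure is *valid* if it covers $R$ with probability at least $1-\alpha$ for every algorithm, loss and distribution.

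**Theorem 3.** *Consider a valid black-box procedure with $\alpha\le1/8$.*

(a) *Suppose each fit omits at most $K\ge1$ points. Then for some distribution and some algorithm that always returns the same model, the interval has length at least $c/K$ with probability at least $1/2$. If there are at most $B$ fits, chosen independently of the data, this also holds with length $c/\sqrt{K\log 2B}$.*

(b) *Suppose $m\ge1$ and at most $B\ge1$ fits use exactly $n$ points. Then, when the loss is identically zero, the interval has length at least $B^{-3\alpha}/(8m)$ with probability at least $1/4$. If $m=0$, it has length at least $1$ with probability at least $3/4$.*

By (a), a valid interval built from leave-one-out fits alone cannot shrink as $n$ grows. By (b) with $B=1$, the audit size $\sqrt n\log n$ is optimal up to the logarithm among procedures that do not train on the audit.

For point estimation, take $m=0$ and $0<\varepsilon\le1$. Let $\mathcal S(\varepsilon)$ be the class of algorithm–distribution pairs with

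$$\|f_t-f_s\|\le\varepsilon\sqrt{t-s}\qquad(n/2\le s\le t\le n).$$

Let $\mathcal M(B,\varepsilon)$ be the minimax root-mean-square error for estimating $R$ over $\mathcal S(\varepsilon)$, among black-box procedures with at most $B$ fits.

**Theorem 4.** *For all $B\ge1$,*
$$c\big(n^{-1/2}+B^{-3}\varepsilon^{B/(B+1)}\big)\le\mathcal M(B,\varepsilon)\le C\big(n^{-1/2}+B\,\varepsilon^{B/(B+1)}\big).$$

For $\varepsilon=n^{-1/2-\gamma}$, a fixed number $B$ of fits therefore achieves the root-$n$ rate exactly when $\gamma\ge1/(2B)$. For $\varepsilon=n^{-1/2}$, of order $\log n/\log\log n$ fits are necessary and sufficient to achieve it up to powers of $\log n$.

### 2.4 Examples

Tuning parameters are held fixed across refits. In the next proposition, constants may depend on $C_0$ and $\kappa$.

**Proposition 5.** *Suppose the evaluation loss is $C_0$-Lipschitz in the prediction.*

(a) ***Nearest neighbours.*** *Consider $k$-nearest-neighbour regression with responses in $[0,1]$, any $k\le n/2$, and ties broken by independent uniform marks. For every distribution, $\beta\le C/\sqrt{kn}$ and $b\le C$.*

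(b) ***Proportional dimension.*** *Let $x\in\mathbb R^p$ with $p\le C_0n$, and suppose $v^\top x$ has sub-Gaussian norm at most $C_0$ for all unit vectors $v$. Predict $x^\top\theta_T$, where $\theta_T$ minimises*
$$G_T(\theta)=\sum_{i\in T}\rho(y_i,x_i^\top\theta)+\frac{\kappa n}2|\theta|^2+\operatorname{pen}(\theta),\qquad\kappa>0.$$
*Here $\rho(y,\cdot)$ and $\operatorname{pen}$ are nonnegative and convex, $\operatorname{pen}(0)=0$, $\rho(y,0)\le C_0$, and subgradients satisfy $|\rho'(y,u)|\le C_0(1+|u|)$. Then $\|f_t-f_s\|^2\le C(t-s)/n$.*

*Suppose also that $\operatorname{pen}=0$, $|\rho'''|\le C_0$, and the evaluation loss has second derivative bounded by $C_0$. Then $b\le C$.*

(c) ***Subsampled ensembles.*** *Average any symmetric $[0,1]$-valued base predictor over all subsamples of size $s$, as in an idealised random forest. If $s\log n\log\log n=o(n)$, then $n\mathcal E\log\log n\to0$ for every distribution.*

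Theorem 1 thus gives root-$n$ intervals for ridge-penalised logistic regression, and for ridge regression with bounded responses, in proportional dimension and with any smooth bounded evaluation loss. Neither a correct model nor a Gaussian design is required. Theorem 2 covers the elastic net and support vector machines up to logarithmic factors. It gives the exact normal constant for forests, however slowly their bias decays.

## 3. Two lemmas

The first lemma is a variant of inequalities of Delyon (2009) and Fan, Grama and Liu (2015).

**Lemma 6.** *Let $W_1,\dots,W_N$ be i.i.d. with law $P$, and let $g_i$ be a bounded function determined by $W_1,\dots,W_{i-1}$. Put*
$$M=\sum_i\big(g_i(W_i)-Pg_i\big),\qquad \Psi=\sum_i\big[\psi_\lambda(g_i(W_i))+P\psi_\lambda(g_i)\big].$$
*For $\lambda>0$ and either sign:*

(a) $\mathbb E\exp(\pm\lambda M-\lambda\Psi)\le1$.

(b) *If $\lambda|g_i|\le1/2$ for all $i$, then* $\mathbb E\exp\big(\pm\lambda M-\lambda^2\sum_ig_i(W_i)^2\big)\le1$.

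*Proof.* For all real $x$,
$$e^{x-\psi_1(x)}\le1+x+\psi_1(x).$$
For $|x|\le1$ this follows from $e^x\le1+x+x^2$. For $|x|>1$ the left side is at most 1 and the right side is at least 1.

Take $x=\pm\lambda g_i(W_i)$, so that $\psi_1(x)=\lambda\psi_\lambda(g_i(W_i))$. Given the past, the expectation of the left side is at most $\exp(\pm\lambda Pg_i+\lambda P\psi_\lambda(g_i))$. Iterating proves (a). Part (b) follows in the same way from $e^{x-x^2}\le1+x$ for $x\ge-1/2$. ∎

**Lemma 7.** *Let $k_j=N-t_j$ satisfy $k_{j+1}=k_j/2$. For random functions $v_1,\dots,v_J$, put $g_i=\sum_{j:t_j<i}v_j/k_j$. Then*
$$\sum_{i\le N}\|g_i\|^2\le6\sum_j\frac{\|v_j\|^2}{k_j}.$$

*Proof.* Put $a_j=\|v_j\|/\sqrt{k_j}$. Exactly $\min(k_j,k_l)$ indices $i$ exceed both $t_j$ and $t_l$. The left side is therefore at most
$$\sum_{j,l}2^{-|j-l|/2}a_ja_l\le(3+2\sqrt2)\sum_ja_j^2.\qquad∎$$

## 4. Proof of Theorem 1

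### Coverage

**Step 1: LOOCV as an average of martingales.** Let $\mathbb E_\omega$ denote averaging over the chain with the data fixed. Let $\mathrm{CV}(t)$ be the average of $f_T(Z_i)$ over all pairs $(T,i)$ with $T\subset[n]$, $|T|=t$ and $i\in[n]\setminus T$. Set $\mathrm{CV}(t_0)=0$.

If $i>t_j$, then $(T_j,\pi(i))$ is a uniform such pair for $t=t_j$, and $(T_{j,s},\pi(i))$ is a uniform such pair for $t=t_{j-1}$. Hence

$$\mathbb E_\omega\sum_ig_i(Z_{\pi(i)})=\sum_{j=1}^J\big(\mathrm{CV}(t_j)-\mathrm{CV}(t_{j-1})\big)=\widehat R_{\rm loo}.$$

Since $T_{j,s}$ and $T_{j-1}$ have the same law, we also have $\mathbb E_\omega\sum_iPg_i=\mathbb E_\omega\sum_jPu_j=P\bar f$. Therefore

$$\widehat R_{\rm loo}-P\bar f=\mathbb E_\omega M^\omega,\qquad M^\omega=\sum_i\big(g_i(Z_{\pi(i)})-Pg_i\big).\tag2$$

For fixed $\omega$, the variables $W_i=Z_{\pi(i)}$ are i.i.d. The function $g_i$ involves only sets contained in $\pi([i-1])$, so Lemma 6(a) applies. Write $\Psi^\omega$ for the corresponding $\Psi$. By Jensen's inequality and Fubini's theorem,

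$$\mathbb E\exp\big(\pm\lambda\,\mathbb E_\omega M^\omega-\lambda\,\mathbb E_\omega\Psi^\omega\big)\le1 .$$

Markov's inequality and (2) give, with probability at least $1-2e^{-L}$,

$$|\widehat R_{\rm loo}-R|\le P|f_n-\bar f|+\mathbb E_\omega\Psi^\omega+L/\lambda.\tag3$$

**Step 2: measuring the right side.** Given $Z_1,\dots,Z_n$, the variables $S_a(\lambda)$ are i.i.d. Their mean $\mu$ is at least $P|f_n-\bar f|+\mathbb E_\omega\Psi^\omega$.

Since $|u_j|\le1$, we have $\sum_i\sup|g_i|\le J$. So $0\le S_a\le H:=2J+1$. The inequality $e^{-x}\le1-x/2$ on $[0,1]$ gives $\mathbb E[e^{-S_a/H}\mid Z_1,\dots,Z_n]\le e^{-\mu/(2H)}$. By Markov's inequality, with probability at least $1-e^{-L}$,

$$\mu\le\frac2m\sum_aS_a(\lambda)+\frac{2HL}m.\tag4$$

The audit needs only to bound a small nonnegative mean within a factor of two. This is why its contribution scales as $1/m$.

Apply (3) and (4) with $(\lambda_l,L_l)$ for every $l\ge0$. Since $\sum_l3e^{-L_l}=\alpha$, part (a) follows.

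### Length

We claim that

$$\sum_{j=1}^J\frac{\|u_j\|^2}{k_j}\le18\tau^2.\tag5$$

Applying (1) separately at each level would lose a factor $J$. We use the averaging in $u_j$ to avoid this. By symmetry we may take $\pi$ to be the identity. The first term of (5) is at most $4/n$. For $j\ge2$ we have $t_j-t_{j-1}=k_j$, and $\sum_{j\ge2}k_j\le n/2$.

**Step 3: removing the Monte Carlo error.** Let $T'$ be a uniform subset of $T_j$ of size $t_{j-1}$, and put $\bar u_j=f_{T_j}-\mathbb E_{T'}f_{T'}$. Given the data, $u_j$ is the average of $J$ independent copies of $f_{T_j}-f_{T'}$. By (1),

$$\|u_j\|^2\le\|\bar u_j\|^2+\frac1J\|f_{t_j}-f_{t_{j-1}}\|^2\le\|\bar u_j\|^2+\frac2J\Big(\beta^2k_j+\frac{b^2k_j^2}{n^2}\Big).$$

The last term contributes at most $2\beta^2+b^2/n$ to (5).

**Step 4: removing the drift.** Put $F_T=\mathbb E[f_n\mid (Z_i)_{i\in T}]$ and $U_j=F_{T_j}-\mathbb E_{T'}F_{T'}$. By symmetry and (1), $\|F_T-f_T\|\le b(n-|T|)/n$ whenever $|T|\ge n/2$. Since $n-t_j=k_j$ and $n-t_{j-1}=2k_j$, this gives $\|\bar u_j-U_j\|\le3bk_j/n$. Hence

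$$\sum_{j\ge2}\frac{\|\bar u_j\|^2}{k_j}\le2\sum_{j\ge2}\frac{\|U_j\|^2}{k_j}+\frac{9b^2}n.$$

**Step 5: summing the scales.** Let $f_n=\sum_{A\subseteq[n]}\varphi_A$ be the Hoeffding decomposition of the $L^2(P)$-valued random variable $f_n$. Its terms are orthogonal, and $F_T=\sum_{A\subseteq T}\varphi_A$. Conditional expectation is an orthogonal projection, so

$$\sum_A|A|\,\|\varphi_A\|^2=\sum_{i=1}^n\|f_n-F_{[n]\setminus\{i\}}\|^2\le\sum_{i=1}^n\|f_n-f_{[n]\setminus\{i\}}\|^2\le n\beta^2.$$

Moreover,

$$U_j=\sum_{A\subseteq T_j}\mathbb P(A\not\subseteq T')\,\varphi_A,\qquad \mathbb P(A\not\subseteq T')\le\frac{|A|k_j}{t_j}\le\frac{2|A|k_j}n .$$

For $x>0$, splitting the sum at $k_j=1/x$ leaves two geometric series, and gives $\sum_jk_j^{-1}\min(1,xk_j)^2\le4x$. Taking $x=2|A|/n$,

$$\sum_{j\ge2}\frac{\|U_j\|^2}{k_j}\le\sum_A\frac{8|A|}n\|\varphi_A\|^2\le8\beta^2.$$

Together, Steps 3–5 bound the left side of (5) by $4/n+18\beta^2+10b^2/n\le18\tau^2$.

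**Step 6: conclusion.** Given the chain, $Z_{\pi(i)}$ and $Z_{n+a}$ are each independent of $g_i$. Also $\|f_n-\bar f\|\le\beta$. Using $\psi_\lambda(x)\le\lambda x^2$, Lemma 7 and (5),

$$\mathbb ES_a(\lambda)\le\beta+2\lambda\sum_i\|g_i\|^2\le\tau+216\lambda\tau^2 .$$

Choose $l=\lfloor\log_2(\tau\sqrt n)\rfloor\ge0$. Then $1/\tau\le\lambda_l<2/\tau$, and part (b) follows.

For an unlabelled audit, the stated norm is a Hilbert norm that dominates the $L^2$ norms of both $g$ and $|g|^*$. The same proof applies, with $\|u_1\|^2\le|\mathcal Y|$. ∎

## 5. Proof of Theorem 2

We treat the term $j=0$ by a corrected normal interval, in the spirit of Romano and Wolf (2000), and the other terms by Lemma 6(b).

Put $\delta=\alpha/(3\log n)$ and $z=z_{1-(\alpha-3\delta)/2}$. Let $\hat s^2$ be the unbiased sample variance of $(f_{t_0}(Z_i))_{t_0<i\le N}$. Define

$$g_i=\sum_{j\ge1:\,t_j<i}\frac{d_j}{k_j},\qquad V=\sum_ig_i(Z_i)^2,\qquad \Lambda=\{2^{-l}m:2\le l\le2+\lceil\log_2n\rceil\},\qquad L=\log\frac{2|\Lambda|}\delta .$$

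The radius is $\tilde r=r_0+r_1$, where

$$r_0=\frac z{\sqrt{k_0}}\left(\hat s+\sqrt{\frac{2\log(1/\delta)}{k_0-1}}\right)+\frac{\delta^{-3/2}}{k_0},\qquad r_1=\min_{\lambda\in\Lambda}\Big(\lambda V+\frac L\lambda\Big).$$

**Coverage.** We have $\widetilde R-R=M_0+M$, where $M_0$ is the centred sample mean of $f_{t_0}$ and $M=\sum_i(g_i(Z_i)-Pg_i)$. Since $|g_i|\le2/m$, Lemma 6(b) and a union bound give $\mathbb P(|M|>r_1)\le\delta$.

Condition on $Z_1,\dots,Z_{t_0}$, and let $\sigma^2=\operatorname{Var}_P(f_{t_0})$. We use two published facts about $k_0$ i.i.d. variables in $[0,1]$.

- By the Berry–Esseen theorem with constant $1/2$ (Shevtsova 2011), the distribution function of $\sqrt{k_0}M_0/\sigma$ is within $1/(2\sigma\sqrt{k_0})$ of the standard normal one.
- By Maurer and Pontil (2009, Theorem 10), $\sigma\le\hat s+\sqrt{2\log(1/\delta)/(k_0-1)}$ with probability at least $1-\delta$.

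If $\sigma\ge1/(\delta\sqrt{k_0})$, these give $\mathbb P(|M_0|>r_0)\le(\alpha-3\delta)+2\delta=\alpha-\delta$. Otherwise Chebyshev's inequality gives $\mathbb P(|M_0|>\delta^{-3/2}/k_0)\le\delta\le\alpha-\delta$. The total failure probability is at most $\alpha$.

**Length.** By Lemma 7, $\mathbb EV\le6\mathcal E$. Since $\mathcal E\le2/m$, the value $\lambda_*=\sqrt{L/(6\mathcal E)}$ is at least $1/4$, and hence at least $\min\Lambda$. Taking the largest $\lambda\in\Lambda$ with $\lambda\le\lambda_*$ gives

$$\mathbb Er_1\le8\sqrt{\mathcal EL}+8L/m .$$

As $L=O(\log\log n)$ and $r_0=O(n^{-1/2})$, the bound on $\mathbb E\tilde r$ follows.

Under the additional hypotheses, $k_0/n\to1$ and $z\to z_{1-\alpha/2}$, while $\sqrt n\,r_1\to0$ and $\hat s-\sigma\to0$ in probability. By Cauchy–Schwarz,
$$\|f_n-f_{t_0}\|\le\sum_{j\ge1}\|d_j\|\le\sqrt{N\mathcal E}\to0.$$
So $\sigma-\sqrt{\operatorname{Var}_P(f_n)}\to0$ in probability, which proves the last claim. ∎

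## 6. Proof of Theorem 3

### Part (a)

We build an algorithm that selects a model from pure noise, yet appears constant under small deletions. Related failures of LOOCV for risk minimisers appear in Kearns and Ron (1999).

Let $Z_i=(\xi_{i,1},\dots,\xi_{i,M})$ consist of independent fair bits. Model $v$ has loss $\xi_{i,v}$ at $Z_i$, so every model has risk $1/2$. Fix $\eta\in(0,1]$ and independent standard exponential seeds $E_1,\dots,E_M$. On training set $T$, the algorithm returns the $v$ minimising
$$E_v\exp\Big(\eta\sum_{i\in T}\xi_{i,v}\Big).$$
Validity for each value of the seeds implies validity on average over them.

Let $\mathcal I$ be a family containing every omitted set that the procedure may use. For $x\in\{0,1\}^N$, put

$$w(x)=e^{-\eta\sum_ix_i},\qquad D(x)=\eta\max_{I\in\mathcal I}\Big|\sum_{i\in I}(x_i-\tfrac12)\Big|.$$

Let $x^v=(\xi_{i,v})_{i\le N}$. Given the data, each fit selects the first of $M$ exponential clocks to ring. Up to a factor that does not depend on $v$, clock $v$ has rate between $w(x^v)e^{-D(x^v)}$ and $w(x^v)e^{D(x^v)}$. So $v$ wins for all $I\in\mathcal I$ simultaneously with probability at least

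$$\frac{w(x^v)e^{-D(x^v)}}{\sum_{v'}w(x^{v'})e^{D(x^{v'})}}.$$

Let $Q\propto w$ be the law of $N$ independent Bernoulli$(p)$ variables, where $p=1/(1+e^\eta)$. Then $\eta/5\le\frac12-p\le\eta/4$. Sum the last display over $v$ with $x^v=x$, and let $M\to\infty$. By the law of large numbers,

$$\liminf_{M\to\infty}\mathbb P(\text{every fit returns the loss vector }x)\ge\frac{Q(x)e^{-D(x)}}{\mathbb E_Qe^D}.\tag6$$

The right side is at most $Q(x)$. By Jensen's inequality, its sum over $x$ is at least $(\mathbb E_Qe^D)^{-2}$. We now arrange that $\mathbb E_Qe^D\le e^{1/8}$.

*Adaptive fits.* Let $\mathcal I$ contain all sets of size at most $K$, and take $\eta=1/(8K)$. Then $D\le1/16$.

*Data-independent fits.* Condition on the at most $B$ omitted sets. Take $\eta=1/(16\sqrt{K\log2B})$ and $q=16\log2B$. Centring at $p$ and using Jensen's inequality and Hoeffding's lemma,

$$\mathbb E_Qe^D\le e^{\eta^2K/4}\big(2B\,e^{q^2\eta^2K/8}\big)^{1/q}\le e^{1/8}.$$

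Compare this algorithm with one that always returns a fixed model with Bernoulli$(p)$ loss. For that algorithm, every fit returns the same vector $x\sim Q$. Since $e^{-1/4}>3/4$, (6) shows that for large $M$ the two laws of the procedure's output are within total variation $1/4$.

For the fixed model, the interval therefore contains both $p$ and $1/2$ with probability at least $3/4-2\alpha\ge1/2$. On that event its length is at least $\eta/5$. ∎

**Remark (the drift cannot be dropped from Theorem 1).** In both algorithms, replace the loss $\xi$ by $\frac12+h(|T|)(\xi-\frac12)$. Here $h$ is 0 up to $n-\sqrt n$, is 1 from $n$ on, and is linear in between. The second algorithm now has $\beta\le n^{-1/2}$, and fits omitting more than $m+\sqrt n$ points reveal nothing. By the same proof, any valid interval from $B$ data-independent fits has length at least $c/\sqrt{(m+\sqrt n)\log2B}$ with probability at least $1/2$.

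### Part (b)

We use modular counting, as Bian and Barber (2023) do for prediction intervals. Let $q=\lfloor1/(2\alpha)\rfloor\ge4$ and $a=B^{-1/q}/(8m)$. Let $P$ be uniform on $[0,1]$, and call points of $[0,a]$ *special*.

Draw a uniform residue $s$ modulo $q$. Set $f_T(z)=1$ if all of the following hold, and $f_T(z)=0$ otherwise:

- $|T|=n$;
- the number of special training points is $s$ modulo $q$;
- $z$ is special and is not a training point.

Fix the procedure's internal randomness and run it with all answers equal to zero. This determines an interval $I_0$ and at most $B$ omitted sets of size $m$. Let $G$ be the event that no audit point is special, none of these sets contains $q$ or more special points, and the number of special points among $Z_1,\dots,Z_n$ is $s$ modulo $q$. Then

$$\mathbb P(G)\ge\frac1q\Big(1-ma-\frac{B(ma)^q}{q!}\Big)\ge\frac6{7q}.$$

On $G$ we have $R=a$, and every answer is zero. Indeed, a fit on $n$ points either omits no special point, or omits between 1 and $q-1$ of them and so has the wrong residue.

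Validity therefore gives $\mathbb P(a\notin I_0)\le7q\alpha/6\le7/12$. Validity for the zero loss gives $\mathbb P(0\notin I_0)\le1/8$. So $I_0\supseteq[0,a]$ with probability at least $1/4$. Since $1/q\le3\alpha$, the claim follows.

If $m=0$, let the loss be 0 at training points and 1 elsewhere when $|T|=n$, and identically 0 otherwise. All answers are zero and $R=1$. Hence $I_0\supseteq[0,1]$ with probability at least $1-2\alpha$. ∎

## 7. Proof of Theorem 4

Put $\varrho=\varepsilon^{-2/(B+1)}$, so that $\varepsilon\sqrt\varrho=\varrho^{-B/2}=\varepsilon^{B/(B+1)}$.

**Upper bound.** For $1\le j\le B$, let $k_j=\min(\lfloor n/2\rfloor,\lceil\varrho^{B+1-j}\rceil)$ and $t_j=n-k_j$. Estimate $Pf_{t_1}$ on the last $k_1$ points. Estimate each $P(f_{t_j}-f_{t_{j-1}})$ on the last $k_j$ points, and add the estimates.

The first estimate has $L^2$ error at most $k_1^{-1/2}\le\sqrt{3/n}+\varrho^{-B/2}$. Each later one has error at most $\varepsilon\sqrt{k_{j-1}/k_j}\le\varepsilon\sqrt{2\varrho}$. The omitted term $P(f_n-f_{t_B})$ has $L^2$ norm at most $\varepsilon\sqrt{2\varrho}$. The triangle inequality gives the upper bound.

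**Lower bound.** The term $n^{-1/2}$ is the usual bound for a fixed model with Bernoulli loss.

For the other term, let $z$ consist of a uniform label and independent signs $\xi_0,\dots,\xi_B$. Put $f_T(z)=1/2$ at training points. Elsewhere, put

$$f_T(z)=\frac12+\sum_{j=0}^Ba_j\Big(1-\frac{n-|T|}{\varrho^{j+1}}\Big)_+\xi_j,\qquad a_j=\frac{\varepsilon\varrho^{(j+1)/2}}{2(B+1)}.$$

Since $\sum_ja_j\le1/2$, the loss lies in $[0,1]$. Training points have $P$-measure zero. Using $\min(1,x)\le\sqrt x$, we get $\|f_t-f_s\|\le\varepsilon\sqrt{t-s}$, whatever the means of the signs.

Under $P_0$, let all signs be fair. There are $B$ fits and $B+1$ disjoint ranges $[\varrho^j,\varrho^{j+1})$. So for some $j$, the event $U$ that no fit has $n-|T|\in[\varrho^j,\varrho^{j+1})$ has probability at least $1/(B+1)$.

Under $P_1$, change the mean of $\xi_j$ to $\eta=\frac12(B+1)^{-3/2}\varrho^{-j/2}$. This changes $R$ by

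$$\Delta=a_j\eta=\frac{\varepsilon\sqrt\varrho}{4(B+1)^{5/2}}.$$

Stop the procedure just before any fit in the $j$-th range, and reveal to it all coordinates other than $\xi_j$. A fit omitting at least $\varrho^{j+1}$ points does not involve $\xi_j$. A fit omitting fewer than $\varrho^j$ points involves $\xi_j$ only at those points. The stopped procedure thus sees at most $B\varrho^j$ values of $\xi_j$.

Each value contributes at most $\eta^2$ to the Kullback–Leibler divergence. By the chain rule and Pinsker's inequality, the two stopped transcripts are within total variation $\eta\sqrt{B\varrho^j/2}\le1/(2(B+1))$. Their laws therefore share mass at least $1/(2(B+1))$ on $U$.

For any output, the two squared errors sum to at least $\Delta^2/2$. Hence one of the two mean squared errors is at least

$$\frac{\Delta^2}{8(B+1)}=\frac{\varepsilon^{2B/(B+1)}}{128(B+1)^6}.\qquad∎$$

## 8. Proof of Proposition 5

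The bounds below are uniform in the test label, so they also hold in the norm used for an unlabelled audit.

**(a)** Adding $Z_{t+1}$ changes the loss at a test point by at most $C_0/k$, and only if $Z_{t+1}$ becomes one of its $k$ nearest neighbours. This has probability $k/(t+1)$, so $\beta^2\le2C_0^2/(kn)$.

Given the test point and $Z_1,\dots,Z_t$, the probability of this event is distributed as the $k$-th smallest of $t$ uniform variables. Its second moment is $k(k+1)/((t+1)(t+2))$. Hence $b\le3C_0$.

**(b)** Write $\theta_t$ and $G_t$ for $\theta_{[t]}$ and $G_{[t]}$. Comparing with $\theta=0$ gives $|\theta_t|^2\le2C_0/\kappa$. A matrix $\mathbf X$ whose rows are at most $n$ of the $x_i$ satisfies $\mathbb E\|\mathbf X\|_{\rm op}^q\le C_qn^{q/2}$, by the standard net bound for independent sub-Gaussian rows (Vershynin 2018, Chapter 4).

*Stability.* For $s<i\le t$, put $c_i=\rho'(y_i,x_i^\top\theta_s)$. Since $x_i$ is independent of $\theta_s$, the $c_i$ have bounded moments of every order. Adding the strong convexity inequalities for $G_s$ and $G_t$ gives

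$$\kappa n|\theta_t-\theta_s|^2\le\sum_{s<i\le t}\big[\rho(y_i,x_i^\top\theta_s)-\rho(y_i,x_i^\top\theta_t)\big]\le\Big|\sum_{s<i\le t}c_ix_i\Big|\,|\theta_t-\theta_s|.$$

Since $|\sum c_ix_i|\le\|\mathbf X\|_{\rm op}(\sum c_i^2)^{1/2}$, Cauchy–Schwarz yields

$$\mathbb E|\theta_t-\theta_s|^4\le C(t-s)^2/n^2.\tag7$$

The Lipschitz property of the loss now proves the first claim.

*Drift.* Let $\mathbb E_t$ denote expectation given $Z_1,\dots,Z_t$. Write
$$(x,y)=Z_{t+1},\qquad \Delta=\theta_{t+1}-\theta_t,\qquad \zeta=\rho'(y,x^\top\theta_{t+1}),\qquad \zeta_0=\rho'(y,x^\top\theta_t).$$

Optimality gives $\nabla G_t(\theta_t+\Delta)=-\zeta x$, so $\zeta x^\top\Delta\le-\kappa n|\Delta|^2$. Convexity of $\rho$ gives $(\zeta-\zeta_0)x^\top\Delta\ge0$. Together these imply $|\zeta|\le|\zeta_0|$. So $\zeta$ has bounded conditional moments of every order.

Let $H=\nabla^2G_t(\theta_t)\succeq\kappa nI$ and $w=H^{-1}x$, and let $\mathbf X$ have rows $x_1,\dots,x_t$. Taylor's theorem gives

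$$\nabla G_t(\theta_t-\zeta w)=-\zeta x+\mathbf X^\top e,\qquad |e_i|\le\tfrac12C_0\zeta^2(x_i^\top w)^2 .$$

By strong convexity, $|\Delta+\zeta w|\le\|\mathbf X\|_{\rm op}|e|/(\kappa n)$. Since $x$ is independent of $H$ and $x_i$,
$$\mathbb E_te_i^2\le C|x_i|^4/n^4\le C\|\mathbf X\|_{\rm op}^4/n^4.$$
Therefore $\mathbb E|\Delta+\zeta w|^2\le C\,\mathbb E\|\mathbf X\|_{\rm op}^6/n^5\le C/n^2$. Also,
$$|\mathbb E_t[\zeta w]|\le\frac1{\kappa n}\sup_{|v|=1}\mathbb E_t[\zeta v^\top x]\le \frac Cn.$$
Hence $\mathbb E|\mathbb E_t\Delta|^2\le C/n^2$.

Finally, at a test point $z_0$ with covariate $x_0$,

$$\big|\mathbb E_t(f_{t+1}-f_t)(z_0)\big|\le C_0|x_0^\top\mathbb E_t\Delta|+\tfrac12C_0\,\mathbb E_t(x_0^\top\Delta)^2 .$$

Both terms have $L^2$ norm at most $C/n$, the second by (7). So $b\le C$.

**(c)** At a fixed test point, the prediction $h_t$ is a U-statistic of order $s$, and so a reverse martingale in $t$. Let $(a)_q$ denote the falling factorial. Hoeffding's variance formula reads
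$$\operatorname{Var}h_t=\sum_{q=1}^sv_q\frac{(s)_q}{(t)_q},$$
where the $v_q\ge0$ sum to the variance of the base predictor, which is at most $1/4$. For $2s\le t'\le t$,

$$\mathbb E(h_{t'}-h_t)^2=\sum_qv_q\frac{(s)_q}{(t')_q}\Big(1-\frac{(t')_q}{(t)_q}\Big)\le\sum_qv_q\Big(\frac s{t'}\Big)^q\frac{q(t-t')}t\le\frac{s(t-t')}{4t't}.$$

For large $n$ we have $2s\le t_0$. Hence $\|d_1\|^2\le Cs(\log n)/n$, and $\|d_j\|^2\le Csk_j/n^2$ for $j\ge2$. This gives $\mathcal E\le Cs(\log n)/n^2$. ∎

## 9. Limitations

The loss must be bounded and the data i.i.d. The constants in Theorem 1 are conservative, and we obtain the exact normal constant only under the stronger stability of Theorem 2. For unstable algorithms the intervals remain valid but may be long. In particular, we do not prove root-$n$ length for the zero–one loss in proportional dimension. The lower bounds concern black-box procedures, and knowledge of the algorithm's structure can circumvent them.
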